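\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\en}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\Bh}{B_{\mathrm{hom}}}
\newcommand{\bh}{b_{\mathrm{hom}}}
\newcommand{\Id}{\mathrm{Id}}

\title{The Liouville property for nonlinear elliptic equations in ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider monotone equations $-\nabla\cdot A(x,\nabla u)=0$ whose law is stationary and ergodic, with no rate of mixing. If $A$ is continuously differentiable in the gradient, we prove that almost surely every entire solution of linear growth is an affine function plus its corrector, and we establish large-scale Lipschitz and $C^{1,\alpha}$ estimates. The ellipticity may degenerate, subject to the moment bounds of the linear theory of Bella, Fehrman and Otto. If $A$ is uniformly elliptic but only Lipschitz continuous in the gradient, we prove that the Liouville theorem remains true in the plane and is false in every dimension $d\ge3$.
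\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper is about the entire solutions of the nonlinear equation
\begin{equation}\label{eq}
-\nabla\cdot A(x,\nabla u)=0\quad\text{in }\R^d,\qquad d\ge2,
\end{equation}
with a random monotone operator $A$. Of its law we ask only that it be \emph{stationary} and \emph{ergodic}. For linear equations this suffices to classify the solutions of linear growth, by Gloria, Neukamm and Otto \cite{GNO} in the uniformly elliptic case and by Bella, Fehrman and Otto \cite{BFO} in the degenerate case. For nonlinear equations such a classification is known in periodic media \cite{MS} and under a finite range of dependence \cite{AFK}. We show that in general ergodic media the answer depends on the differentiability of the nonlinearity and on the dimension.

To be precise, let $(\tau_x)_{x\in\R^d}$ be a jointly measurable, measure-preserving and ergodic action on a probability space $(\Omega,\PP)$ with expectation $\en{\cdot}$. We identify a random variable $f$ with the stationary field $f(x)=f(\tau_x\omega)$. Degeneracy is measured by a random symmetric positive definite matrix $a$, and we write $|\xi|_a^2=\xi\cdot a\xi$. We suppose that the realizations of $a$ and $a^{-1}$ are locally bounded and that, as in \cite{CD,BFO},
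\begin{equation}\label{moments}
K:=\en{|a|^p}^{\frac1p}+\en{|a^{-1}|^q}^{\frac1q}<\infty\quad\text{for some }p,q\in(1,\infty)\text{ with }\frac1p+\frac1q<\frac2d .
\end{equation}
The operator is a measurable map $A:\Omega\times\R^d\to\R^d$ such that, for a constant $\Lambda$ and all $\xi,\eta\in\R^d$,
\begin{equation}\label{mono}
A(0)=0,\qquad (A(\xi)-A(\eta))\cdot(\xi-\eta)\ge|\xi-\eta|_a^2,\qquad |A(\xi)-A(\eta)|_{a^{-1}}\le\Lambda|\xi-\eta|_a .
\end{equation}
Conditions \eqref{moments} and \eqref{mono} are in force throughout. The choice $a=\Id$ gives the usual uniformly elliptic class. A weak solution $u\in H^1_{\rm loc}$ of \eqref{eq} is called \emph{$A$-harmonic}. With $Q_R=(-R,R)^d$, we measure growth relative to linear growth by
\[
[u]_R:=\frac1R\inf_{c\in\R}\biggl(\fint_{Q_R}|u-c|^{\frac{2p}{p-1}}\biggr)^{\frac{p-1}{2p}} .
\]
Our main result is the following first-order Liouville theorem.

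\begin{theorem}\label{liouville}
Suppose that $A(\omega,\cdot)$ is continuously differentiable for every $\omega$. Then for almost every $\omega$ there is a family of functions $(\phi_\xi)_{\xi\in\R^d}$ with the following properties.
\begin{itemize}
\item[(i)] For every $\xi\in\R^d$ the function $\xi\cdot x+\phi_\xi$ is $A$-harmonic and $[\phi_\xi]_R\to0$ as $R\to\infty$. The map $\xi\mapsto\nabla\phi_\xi\in L^2_{\rm loc}$ is continuous.
\item[(ii)] If $u$ is $A$-harmonic in $\R^d$ and $\liminf_{R\to\infty}[u]_R<\infty$, then $u=c+\xi\cdot x+\phi_\xi$ for a unique pair $(c,\xi)\in\R\times\R^d$.
\end{itemize}
\end{theorem}

Thus every solution of linear growth has an asymptotic slope, and the slope determines the solution up to a constant. No variational structure is required, and no modulus of continuity is imposed on the derivative $DA$. It is natural to expect that the differentiability can be removed as well, since homogenization holds without it. Our second result shows that this is so only in the plane.

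\begin{theorem}\label{sharp}
Let $a=\Id$, and assume nothing about $A$ beyond \eqref{mono}.
\begin{itemize}
\item[(i)] If $d=2$, then the conclusions of Theorem~\ref{liouville} hold.
\item[(ii)] If $d\ge3$, then there is a stationary ergodic $A$ satisfying \eqref{mono} for which they fail. Almost surely there exist $\xi\in\R^d$ and two globally Lipschitz $A$-harmonic functions $u^\pm(x)=\xi\cdot x+o(|x|)$ whose difference is not constant.
\end{itemize}
\end{theorem}

The slope in (ii) depends on the environment, and this points to the main difficulty. For one slope at a time the corrector is obtained in the standard way.

\begin{lemma}\label{correctors}
For every $\xi\in\R^d$ there is a stationary field $\Phi_\xi$ with $\en{\Phi_\xi}=\xi$ which is almost surely the gradient of an $A$-harmonic function $\xi\cdot x+\phi_\xi$. We have $\Phi_0=0$ and, with $\Ah(\xi):=\en{A(\Phi_\xi)}$,
\begin{equation}\label{L2}
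\en{|\Phi_\xi-\Phi_\eta|_a^2}\le K\Lambda^2|\xi-\eta|^2,
\end{equation}
\begin{equation}\label{Ahom}
(\Ah(\xi)-\Ah(\eta))\cdot(\xi-\eta)\ge K^{-1}|\xi-\eta|^2,\qquad|\Ah(\xi)-\Ah(\eta)|\le K\Lambda^2|\xi-\eta| .
\end{equation}
If $A$ is linear, then so are $\xi\mapsto\Phi_\xi$ and $\Ah$.
\end{lemma}

In the linear case $d$ applications of the ergodic theorem control all correctors on all large scales. In the nonlinear case there is a continuum of correctors, each with its own exceptional set, and without a rate of mixing one cannot take a union bound over the scales. Kolmogorov's continuity criterion would control all slopes together if \eqref{L2} held with an exponent larger than $d$. Meyers' estimate gives an exponent slightly larger than $2$. This is why the plane is special in Theorem~\ref{sharp}.

Differentiability allows us to raise the exponent on an event of large probability. The starting point is that the difference of two solutions near $\Phi_{\xi_0}$ is governed by a stationary linear equation. For a field $F$ and a bounded set $U$ we write
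\[
\|F\|_U:=\biggl(\fint_U|F|_a^2\biggr)^{\frac12},\qquad \|F\|_R:=\|F\|_{Q_R}.
\]
Given $\xi_0\in\R^d$, the linear operator $b:=DA(\Phi_{\xi_0})$ satisfies \eqref{mono}. Lemma~\ref{correctors} associates with it a homogenized matrix $\bh$ and fields $\Psi\eta$, $\eta\in\R^d$. Here $\Psi$ is a stationary matrix field, and we put $|\Psi|_a^2=\sum_i|\Psi e_i|_a^2$.

\begin{lemma}\label{linear}
Let $A$ be as in Theorem~\ref{liouville}. There is $C=C(d,K,\Lambda)$ such that, for every $\xi_0\in\R^d$ and $\epsilon>0$, there are a deterministic $\delta>0$ and an almost surely finite random variable $r_0$ with the following properties. For all $R\ge r_0$,
\begin{equation}\label{Psi}
\|\Psi\|_R\le C,\qquad\biggl|\fint_{Q_R}\Psi-\Id\biggr|\le\frac12,\qquad\fint_{Q_R}|a^{-1}|\le2K .
\end{equation}
If $R\ge r_0$, and $u,u'$ are $A$-harmonic in $Q_R$ with $\|\nabla u-\Phi_{\xi_0}\|_R\le\delta$ and $\|\nabla u'-\Phi_{\xi_0}\|_R\le\delta$, then for $W:=\nabla u-\nabla u'$ there is a $\bh$-harmonic function $h$ in $Q_R$ with
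\begin{equation}\label{approx}
\sup_{Q_{3R/4}}\bigl(|\nabla h|+R|\nabla^2h|\bigr)\le C\|W\|_R,\qquad\|W-\Psi\nabla h\|_{3R/4}\le\epsilon\|W\|_R .
\end{equation}
\end{lemma}

A stopping time argument turns \eqref{approx} into a tail bound of high order for $\Phi_\xi-\Phi_\eta$. The bound is valid only where $\Phi_\xi$ is already known to be close to $\Phi_{\xi_0}$, so we establish this closeness along the chaining, one generation after another. The outcome is the central estimate of the paper. We denote by $\D$ the set of points of $\R^d$ with dyadic rational coordinates.

\begin{lemma}\label{uniform}
Let $A$ be as in Theorem~\ref{liouville}. Almost surely $(\Phi_\xi)_{\xi\in\D}$ extends to a continuous map $\R^d\to L^2_{\rm loc}$ whose values are gradients of $A$-harmonic functions $\xi\cdot x+\phi_\xi$. For each fixed $\xi$ the extension agrees almost surely with the field of Lemma~\ref{correctors}. For every $M$ there are a deterministic $C_M$ and an almost surely finite $r$ such that
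\begin{equation}\label{holder}
\|\Phi_\xi-\Phi_\eta\|_\rho\le C_M|\xi-\eta|^{\frac12}\qquad\text{for all }\rho\ge r\text{ and }|\xi|,|\eta|\le M .
\end{equation}
Moreover, as $\rho\to\infty$ and uniformly for $|\xi|\le M$,
\begin{equation}\label{unif}
\fint_{Q_\rho}\Phi_\xi\to\xi,\qquad[\phi_\xi]_\rho\to0,\qquad\|\Phi_\xi\|_\rho\le K^{\frac12}\Lambda|\xi|+o(1).
\end{equation}
\end{lemma}

With all correctors under control we obtain large-scale regularity, of which Theorem~\ref{liouville} is a quick consequence. Since correctors cannot be added to one another, we select the approximating corrector by Brouwer's fixed point theorem.

\begin{theorem}\label{regularity}
Let $A$ be as in Theorem~\ref{liouville}. There is $C_0=C_0(d,K,\Lambda)$ such that, for every $\alpha\in(0,1)$ and $M\ge1$, there are a deterministic $C_1$ and an almost surely finite radius $r_*$ with the following property. If $R\ge r_*$ and $u$ is $A$-harmonic in $Q_R$ with $\|\nabla u\|_R\le M$, then there is $\xi$ with $|\xi|\le C_0M$ such that, for all $r\in[r_*,R]$,
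\begin{equation}\label{reg}
\|\nabla u\|_r\le C_0M\qquad\text{and}\qquad\|\nabla u-\Phi_\xi\|_r\le C_1\Bigl(\frac rR\Bigr)^\alpha\min_{|\zeta|\le M}\|\nabla u-\Phi_\zeta\|_R .
\end{equation}
\end{theorem}

We comment on the scope of these results. The constant $C_1$ and the radius $r_*$ depend on $\alpha$, on $M$ and on the law of $A$, and they are not quantified. As we assume no asymptotic form for $A$ at large gradients, Theorem~\ref{liouville} treats linear growth, whereas the linear theory reaches every subquadratic power. The operator in Theorem~\ref{sharp}(ii) is not claimed to be the gradient of a Lagrangian.

Liouville theorems in homogenization go back to Avellaneda and Lin \cite{AL87,AL89} for linear periodic equations, and to Moser and Struwe \cite{MS} for nonlinear periodic ones. In linear ergodic media, Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} excluded nonconstant sublinear harmonic functions by an entropy argument. The first-order theorem was then derived in \cite{GNO,BFO} from the decay of an intrinsic excess. For later progress on degenerate linear equations we refer to Bella and Sch\"affner \cite{BS}, to Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT}, and to Armstrong, Kuusi and Loher \cite{AKL}.

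Qualitative homogenization of nonlinear ergodic problems is due to Dal Maso and Modica \cite{DM}. Large-scale Lipschitz estimates were proved by Armstrong and Smart \cite{AS} under a finite range of dependence, and by Armstrong and Mourrat \cite{AM} under mixing conditions. The work closest to Theorems~\ref{liouville} and~\ref{regularity} is that of Armstrong, Ferguson and Kuusi \cite{AFK,AFK2}. They classify the solutions of linear growth and prove higher regularity, for uniformly convex Lagrangians with H\"older continuous Hessian and a finite range of dependence. Sharp corrector estimates under functional inequalities are due to Fischer and Neukamm \cite{FN} and to Clozeau and Gloria \cite{CG}. To our knowledge, all earlier results of this type for nonlinear equations in random media use a quantified form of ergodicity.

Several of our tools are borrowed. The study of differences of solutions through the equation linearized at a corrector comes from \cite{AFK}. Lemma~\ref{linear} uses the oscillating test functions of Murat and Tartar \cite{Ta}, together with the compact embedding that underlies \cite{CD,BFO}. The stopping time argument is a version of that of Caffarelli and Peral \cite{CP}; see \cite{AD,DO} for such arguments in random media. The proof of Theorem~\ref{regularity} uses a three-scale alternative in the spirit of Simon \cite{Si}. The planar argument uses the link between elliptic equations and quasiregular maps, as in \cite{AN,AIM}. The elementary step of the counterexample is a laminate of the staircase type introduced by Faraco \cite{Fa}.

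\medskip
\noindent\textbf{Organization and Notation.} Sections 2 to 6 contain the proofs of Theorem~\ref{liouville}, Lemmas~\ref{correctors}, \ref{linear} and~\ref{uniform}, and Theorem~\ref{regularity}. The two parts of Theorem~\ref{sharp} are proved in Sections 7 and 8. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$, $K$ and $\Lambda$. We write $Q_R(z)=z+Q_R$. By the ergodic theorem we mean the statement that $\fint_{RQ}f\to\en f$ almost surely as $R\to\infty$, for each $f\in L^1(\Omega)$ and each cube $Q$. We often use that
\begin{equation}\label{mean}
\biggl|\fint_{Q_R}F\biggr|\le(2K)^{\frac12}\|F\|_R\qquad\text{whenever }\fint_{Q_R}|a^{-1}|\le2K .
\end{equation}

\section{The Proof of Theorem~\ref{liouville}}

Part (i) is contained in Lemma~\ref{uniform}. For part (ii) we fix an environment in which Lemma~\ref{uniform} and Theorem~\ref{regularity} hold for $\alpha=\frac12$ and all integers $M$, and in which $\fint_{Q_R}|a|^p$ converges.

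Let $\psi$ be a cutoff for $Q_{R/2}$ in $Q_R$. Testing \eqref{eq} with $\psi^2(u-c)$ and using \eqref{mono} and H\"older's inequality gives the Caccioppoli inequality
\[
\|\nabla u\|_{R/2}\le C\biggl(\fint_{Q_R}|a|^p\biggr)^{\frac1{2p}}[u]_R .
\]
Hence there are an integer $M$ and radii $R_n\to\infty$ with $\|\nabla u\|_{R_n}\le M$. The minimum in \eqref{reg} is at most $M$ because $\Phi_0=0$. So Theorem~\ref{regularity} yields slopes $|\xi_n|\le C_0M$ with
\[
\|\nabla u-\Phi_{\xi_n}\|_r\le C_1M(r/R_n)^{\frac12}\qquad\text{for }r_*\le r\le R_n .
\]
Along a subsequence $\xi_n\to\xi$, and \eqref{holder} gives $\nabla u=\Phi_\xi$ in $\R^d$. By \eqref{unif} we have $\xi=\lim_{R\to\infty}\fint_{Q_R}\nabla u$. This determines $\xi$, and then $c$. \qed

\section{Proof of Lemma~\ref{correctors}}

Let $\mathcal H$ be the Hilbert space of random vectors $F$ with $\en{|F|_a^2}<\infty$. It contains the bounded random vectors, and $\en{|F|}^2\le K\en{|F|_a^2}$. Therefore the fields with zero expectation and almost surely curl-free realizations form a closed subspace $\mathcal H_0$. By \eqref{mono} and the Minty--Browder theorem there is a unique $\Phi_\xi\in\xi+\mathcal H_0$ with
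\begin{equation}\label{weak}
\en{A(\Phi_\xi)\cdot G}=0\qquad\text{for all }G\in\mathcal H_0 .
\end{equation}
Uniqueness gives $\Phi_0=0$ and the assertion on linear operators.

For $g\in L^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^d)$, the field $G=\int\nabla\psi(y)g(\tau_{-y}\omega)\,dy$ belongs to $\mathcal H_0$. By stationarity, \eqref{weak} then reads $\en{g\int\nabla\psi\cdot A(y,\Phi_\xi(y))\,dy}=0$. So $A(x,\Phi_\xi)$ is almost surely divergence-free. Both it and $\Phi_\xi$ lie in $L^2_{\rm loc}$, because $a$ and $a^{-1}$ are locally bounded.

Let $W=\Phi_\xi-\Phi_\eta$. Using $G=W-(\xi-\eta)$ in \eqref{weak} we find
\[
K^{-1}|\xi-\eta|^2\le\en{|W|_a^2}\le\en{(A(\Phi_\xi)-A(\Phi_\eta))\cdot W}=(\Ah(\xi)-\Ah(\eta))\cdot(\xi-\eta).
\]
The Cauchy--Schwarz inequality also gives $|\Ah(\xi)-\Ah(\eta)|\le K^{1/2}\Lambda\en{|W|_a^2}^{1/2}$. Together these imply \eqref{L2} and \eqref{Ahom}. \qed

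\section{Proof of Lemma~\ref{linear}}

We first prove qualitative homogenization along sequences in which the environment is allowed to change. This is what will make $\delta$ deterministic.

Let $B$ be any stationary operator satisfying \eqref{mono}. Let $\Phi^B_\xi$ and $\Bh$ be given by Lemma~\ref{correctors}, and put $J_\xi=B(\Phi_\xi^B)$. Let $\mathcal F\subset L^1(\Omega)$ be a countable family which contains $|a|$, $|a|^p$, $|a^{-1}|$, $|a^{-1}|^q$ and, for every $\xi\in\D$, the function $|\Phi^B_\xi|_a^2$ and the components of $\Phi_\xi^B$ and $J_\xi$. We discard a shift-invariant null set, so that all these fields are locally integrable and, for $\xi\in\D$, the field $\Phi_\xi^B$ is curl-free and $J_\xi$ is divergence-free.

Enumerate the pairs $(f,Q)$, where $f\in\mathcal F$ and $Q\subset Q_1$ is a cube with vertices in $\D$. We call $(\omega,R)$ \emph{$n$-typical} if $|\fint_{RQ}f-\en f|\le\frac1n$ for the first $n$ pairs. For each $n$ and almost every $\omega$, this holds for all large $R$. Given a sequence $(\omega_n,R_n)$, we write $f_n(x)=f(\tau_{R_nx}\omega_n)$. We call the sequence \emph{typical} if $\fint_Qf_n\to\en f$ for all pairs $(f,Q)$. In that case $\int_{Q_1}\psi f_n\to\en f\int_{Q_1}\psi$ for all nonnegative $f\in\mathcal F$ and all $\psi\in C(\overline Q_1)$.

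\begin{lemma}\label{compact}
Let $(\omega_n,R_n)$ be typical. Let $B_n(x,\xi)$ be measurable operators on $Q_1$ which satisfy \eqref{mono} with the weight $a_n$, and suppose that
\begin{equation}\label{close}
\int_{Q_1}|B_n(x,\Phi^B_{\xi,n})-J_{\xi,n}|^2_{a_n^{-1}}\to0\qquad\text{for all }\xi\in\D .
\end{equation}
Let $v_n$ be $B_n$-harmonic in $Q_1$ with $\fint_{Q_1}|\nabla v_n|_{a_n}^2\le M^2$. Then there is a $\Bh$-harmonic $v\in H^1(Q_1)$ with $\fint_{Q_1}|\nabla v|^2\le KM^2$ such that, along a subsequence, for all $\xi\in\D$ and $0\le\psi\in C_c^\infty(Q_1)$,
\begin{equation}\label{strong}
\limsup_{n\to\infty}\int\psi\,|\nabla v_n-\Phi^B_{\xi,n}|_{a_n}^2\le C\int\psi\,|\nabla v-\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $v_n$ to have mean zero, and put $j_n=B_n(x,\nabla v_n)$. By H\"older's inequality, $\nabla v_n$ is bounded in $L^{\frac{2q}{q+1}}$ and $j_n$ is bounded in $L^{\frac{2p}{p+1}}$. By \eqref{moments} the embedding
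\begin{equation}\label{embed}
W^{1,\frac{2q}{q+1}}(Q_1)\subset L^{\frac{2p}{p-1}}(Q_1)
\end{equation}
is compact. Along a subsequence we therefore have $\nabla v_n\rightharpoonup\nabla v$, $j_n\rightharpoonup j$, and $v_n\to v$ strongly in $L^{\frac{2p}{p-1}}$. For a continuous vector field $g$,
\[
\biggl|\fint_{Q_1}g\cdot\nabla v\biggr|^2\le M^2\lim_{n\to\infty}\fint_{Q_1}|a_n^{-1}||g|^2\le KM^2\fint_{Q_1}|g|^2 .
\]
This is the asserted bound on $\nabla v$. In the same way $j\in L^2$, and $j$ is divergence-free.

Let $\xi\in\D$, and let $\ell_n$ be the primitive of $\Phi^B_{\xi,n}$ with mean zero. The same bounds and the typicality give $\ell_n\to\xi\cdot x$ in $L^{\frac{2p}{p-1}}$, and $J_{\xi,n}\rightharpoonup\Bh(\xi)$ in the dual space $L^{\frac{2p}{p+1}}$. Hence
\[
\int\psi(\nabla v_n-\nabla\ell_n)\cdot(j_n-J_{\xi,n})=-\int(v_n-\ell_n)\nabla\psi\cdot(j_n-J_{\xi,n})\longrightarrow\int\psi(\nabla v-\xi)\cdot(j-\Bh(\xi)).
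\]
By \eqref{mono} and \eqref{close}, the left-hand side is at least $\int\psi|\nabla v_n-\nabla\ell_n|^2_{a_n}-o(1)$. In particular, almost everywhere, $(\nabla v-\xi)\cdot(j-\Bh(\xi))\ge0$ for all $\xi\in\D$, and by continuity for all $\xi\in\R^d$. Taking $\xi=\nabla v-t\eta$ and letting $t\downarrow0$ gives $j=\Bh(\nabla v)$. Now \eqref{strong} follows from \eqref{Ahom}.
\end{proof}

We turn to Lemma~\ref{linear} and take $B=b$. For $t>0$ let
\[
m_t:=\sup_{|\zeta|_a\le t}\bigl|a^{-\frac12}\bigl(DA(\Phi_{\xi_0}+\zeta)-b\bigr)a^{-\frac12}\bigr| .
\]
Then $m_t\le2\Lambda$, and $m_t\to0$ pointwise as $t\to0$ because $DA$ is continuous. We add to $\mathcal F$ the functions $m_t^2|\Psi|_a^2$ and $|\Psi|_a^21_{\{|\Psi|_a>T\}}$, for rational $t,T>0$.

We claim that there is $n$ such that the assertion \eqref{approx}, with $\delta=\frac1n$, holds for every $n$-typical $(\omega,R)$. The lemma then follows if we let $r_0$ be the smallest positive integer such that, for all $R\ge r_0$, the pair $(\omega,R)$ is $n$-typical and \eqref{Psi} holds. This is almost surely finite by the ergodic theorem and Lemma~\ref{correctors}.

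Suppose the claim is false. Then there are $n$-typical pairs $(\omega_n,R_n)$ and solutions $u_n,u_n'$ which violate it with $\delta=\frac1n$. We rescale them to $Q_1$ so as to preserve gradients. Let $v_n$ be the multiple of $u_n-u_n'$ with $\fint_{Q_1}|\nabla v_n|^2_{a_n}=1$. It is harmonic for the linear operator
\[
B_n(x)=\int_0^1DA\bigl(\tau_{R_nx}\omega_n,\,s\nabla u_n+(1-s)\nabla u_n'\bigr)\,ds,
\]
which satisfies \eqref{mono}. Outside a subset of $Q_1$ of relative measure at most $2(nt)^{-2}$, both $\nabla u_n$ and $\nabla u_n'$ are within $t$ of $\Phi_{\xi_0,n}$ in the norm $|\cdot|_{a_n}$. Therefore
\[
\limsup_{n\to\infty}\fint_{Q_1}|(B_n-b_n)\Psi_n\eta|^2_{a_n^{-1}}\le|\eta|^2\Bigl(\en{m_t^2|\Psi|_a^2}+4\Lambda^2\en{|\Psi|_a^21_{\{|\Psi|_a>T\}}}\Bigr).
\]
Letting $t\to0$ and $T\to\infty$ proves \eqref{close}.

Let $h$ be the $\bh$-harmonic function given by Lemma~\ref{compact}. It obeys the first estimate in \eqref{approx}, by interior regularity for constant coefficients. For small $\sigma>0$ take smooth functions $\psi_i\ge0$ with supports in $Q_{7/8}$ of diameter at most $\sigma$, such that $1_{Q_{3/4}}\le\sum_i\psi_i\le1$. Choose $\eta_i\in\D$ with $|\nabla h-\eta_i|\le C\sigma$ on the support of $\psi_i$. By \eqref{strong},
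\[
\limsup_{n\to\infty}\int_{Q_{3/4}}|\nabla v_n-\Psi_n\nabla h|^2_{a_n}\le2\sum_i\limsup_{n\to\infty}\int\psi_i\bigl(|\nabla v_n-\Psi_n\eta_i|_{a_n}^2+C\sigma^2|\Psi_n|_{a_n}^2\bigr)\le C\sigma^2 .
\]
Since $\sigma$ is arbitrary, the second estimate in \eqref{approx} holds for large $n$ along the subsequence. This is a contradiction. \qed

\section{Proof of Lemma~\ref{uniform}}

For a stationary field $F$ and $r\ge1$ let
\[
N_r(F):=\sup_{\rho\ge r}\|F\|_\rho .
\]
By the ergodic theorem, $N_r(F)$ decreases to $\en{|F|_a^2}^{1/2}$ as $r\to\infty$. Fix $\xi_0\in\R^d$. Let $\delta$ and $r_0$ be given by Lemma~\ref{linear}, for a value $\epsilon=\epsilon(d,K,\Lambda)$ chosen in Step 1. Define the events
\[
G_r(\xi):=\bigl\{r_0\le r,\ N_r(\Phi_\xi-\Phi_{\xi_0})\le\tfrac\delta2\bigr\}.
\]

\medskip
{\bf Step 1.} We show that for all $\xi,\eta\in\R^d$, $r\ge1$ and $0<\lambda\le2^{-d-1}\delta$,
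\begin{equation}\label{tail}
\PP\bigl(G_r(\xi)\cap\{N_r(\Phi_\eta-\Phi_\xi)>\lambda\}\bigr)\le C\biggl(\frac{|\xi-\eta|}\lambda\biggr)^{4d}.
\end{equation}

Let $\xi\ne\eta$ and $W=\Phi_\eta-\Phi_\xi$, and fix an environment $\omega$. Call $z\in\R^d$ \emph{good} if $\tau_z\omega\in G_r(\xi)$. Call a dyadic cube \emph{marked} if its side length is at least $r$ and it contains a good point. The parent of a marked cube is marked. We write $3D$ for the concentric triple of a cube $D$.

Let $D_0=[0,2^k)^d$. By the ergodic theorem and \eqref{L2}, we have $\|W\|_{3D_0}\le\lambda_0:=2K^{1/2}\Lambda|\xi-\eta|$ for all large $k$. Let $U_\lambda$ be the union of the marked cubes $D\subset D_0$ with $\|W\|_{3D}>\lambda$. We claim that, for some $T=T(d,K,\Lambda)>1$,
\begin{equation}\label{goodlambda}
|U_{T\lambda}|\le T^{-4d}|U_\lambda|\qquad\text{for }\lambda_0\le\lambda\le2^{-d-1}\delta .
\end{equation}

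Let $D$ be maximal among the cubes forming $U_\lambda$, let $\ell$ be its side length, and let $z\in D$ be good. Since $D\ne D_0$, its parent $\widehat D$ satisfies $\|W\|_{3\widehat D}\le\lambda$. Both $3D$ and $Q_{2\ell}(z)$ lie in $3\widehat D$, so
\[
\|W\|_{3D}\le2^d\lambda\qquad\text{and}\qquad\|W\|_{Q_{2\ell}(z)}\le2^d\lambda\le\tfrac\delta2 .
\]
As $z$ is good, both $\Phi_\xi$ and $\Phi_\eta$ are within $\delta$ of $\Phi_{\xi_0}$ in the norm $\|\cdot\|_{Q_{2\ell}(z)}$. We apply Lemma~\ref{linear} in the environment $\tau_z\omega$ with $R=2\ell$. It gives a function $f\ge0$ with
\[
|W|_a\le C\lambda|\Psi|_a+f\quad\text{on }Q_{3\ell/2}(z),\qquad\int_{Q_{3\ell/2}(z)}f^2\le C\epsilon^2\lambda^2|D| .
\]

Let $D'\subsetneq D$ be a marked cube, with side length $\ell'$ and good point $z'$. Up to null sets, $3D'$ lies in $Q_{3\ell/2}(z)$ and in $Q_{2\ell'}(z')$. By \eqref{Psi} at $z'$ we have $\|\Psi\|_{3D'}\le C$, and so
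\[
\|W\|_{3D'}\le C_2\lambda+\biggl(\fint_{3D'}f^2\biggr)^{\frac12},
\]
where $C_2$ does not depend on $\epsilon$. Put $T=C_2+2^d$. A marked cube $D'\subset D$ with $\|W\|_{3D'}>T\lambda$ is then different from $D$ and satisfies $\fint_{3D'}f^2>\lambda^2$. By the weak type inequality for the Hardy--Littlewood maximal function, the union of these cubes has measure at most $C\epsilon^2|D|$. We choose $\epsilon$ so that $C\epsilon^2\le T^{-4d}$. Every cube forming $U_{T\lambda}$ lies in one of the disjoint maximal cubes $D$, so summation over $D$ gives \eqref{goodlambda}.

Iterating \eqref{goodlambda} we obtain $|U_\lambda|\le(T\lambda_0/\lambda)^{4d}|D_0|$ for all $0<\lambda\le2^{-d-1}\delta$. Now fix $r'\ge r$ and let $2^k\ge2r'$. Suppose that $z\in D_0$ is good and that $\|W\|_{Q_\rho(z)}>\lambda$ for some $\rho\in[r,r']$. The dyadic cube $D\ni z$ with side length in $[\rho,2\rho)$ is marked and has $\|W\|_{3D}>3^{-d/2}\lambda$. Hence such points $z$ fill a fraction at most $C(\lambda_0/\lambda)^{4d}$ of $D_0$. By the ergodic theorem this fraction converges, as $k\to\infty$, to the probability of $G_r(\xi)\cap\{\sup_{r\le\rho\le r'}\|W\|_\rho>\lambda\}$. Letting $r'\to\infty$ proves \eqref{tail}.

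\medskip
{\bf Step 2.} We prove \eqref{holder} for dyadic slopes near $\xi_0$. By \eqref{L2} we can choose $k_0$ so large that $5\cdot2^{-k_0/2}\le2^{-d-1}\delta$ and
\begin{equation}\label{k0}
\en{|\Phi_\xi-\Phi_\eta|_a^2}^{\frac12}<2^{-\frac k2}\qquad\text{whenever }k\ge k_0\text{ and }|\xi-\eta|_\infty\le2^{1-k}.
\end{equation}
Let $V$ be a closed cube of side length $2^{1-k_0}$, with vertices in $2^{-k_0}\Z^d$, which contains $\xi_0$ in its interior. Put $V_k=V\cap2^{-k}\Z^d$.

A \emph{link of generation} $k\ge k_0$ is a pair $(\xi,\eta)\in V_k\times V_{k+1}$ with $|\xi-\eta|_\infty\le2^{-k}$. There are at most $C2^{dk}$ of them. The link is \emph{broken} if $N_r(\Phi_\eta-\Phi_\xi)>2^{-k/2}$. Let $E_r$ be the event that $r_0\le r$ and that $N_r(\Phi_\xi-\Phi_{\xi_0})\le2^{-k_0/2}$ for all $\xi\in V_{k_0}$. Let $E_{r,k}\subset E_r$ be the event that, in addition, $k$ is the first generation with a broken link.

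On $E_{r,k}$ every $\xi\in V_k$ is joined to $V_{k_0}$ by unbroken links, one from each earlier generation. Therefore
\[
N_r(\Phi_\xi-\Phi_{\xi_0})\le2^{-\frac{k_0}2}+\sum_{i\ge k_0}2^{-\frac i2}\le\tfrac\delta2 ,
\]
which means that $E_{r,k}\subset G_r(\xi)$ for all $\xi\in V_k$. By \eqref{tail} with $\lambda=2^{-k/2}$ we get
\[
\PP(E_{r,k})\le C2^{dk}2^{-2dk}=C2^{-dk}\qquad\text{uniformly in }r .
\]
On the other hand, \eqref{k0} shows that $\PP(E_r)\to1$, and that $\PP(E_{r,k})\to0$ for each fixed $k$, as $r\to\infty$. By dominated convergence, the probability that $E_r$ occurs and no link is broken tends to one. So almost surely this happens for some $r$.

For such an $r$, let $\xi,\eta\in V\cap\D$ with $|\xi-\eta|_\infty\le2^{-k}$ and $k\ge k_0$. Round their coordinates down to multiples of $2^{-i}$ to obtain $\xi^i,\eta^i\in V_i$. The pair $(\xi^k,\eta^k)$ is a link of generation $k$, and $(\xi^i,\xi^{i+1})$ and $(\eta^i,\eta^{i+1})$ are links of generation $i$. Summation gives $N_r(\Phi_\xi-\Phi_\eta)\le C2^{-k/2}$. It follows that $N_r(\Phi_\xi-\Phi_\eta)\le C|\xi-\eta|^{1/2}$ on $V\cap\D$.

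\medskip
{\bf Step 3.} The cubes $V=V(\xi_0)$ are deterministic, and the interiors of finitely many of them cover the closed ball of radius $M+1$. Subdividing segments, we obtain \eqref{holder} for the dyadic slopes in this ball, with a deterministic constant. Hence $\xi\mapsto\Phi_\xi$ extends continuously to $\R^d$, and \eqref{holder} persists. Limits in $L^2_{\rm loc}$ of gradients of $A$-harmonic functions are again such gradients. For fixed $\xi$, the extension agrees almost surely with the original field by \eqref{L2}.

For dyadic $\xi$, the first and third statements in \eqref{unif} follow from the ergodic theorem. The second follows because $\nabla\phi_\xi(\rho\,\cdot)\rightharpoonup0$ in $L^{\frac{2q}{q+1}}(Q_1)$ and the embedding \eqref{embed} is compact. By \eqref{holder}, \eqref{mean}, and the H\"older and Sobolev--Poincar\'e inequalities, the three quantities in \eqref{unif} are equicontinuous in $\xi$ on bounded sets for large $\rho$. So \eqref{unif} holds uniformly for $|\xi|\le M$. \qed

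\section{Proof of Theorem~\ref{regularity}}

In Step 1 we use the regularity of the homogenized equation to bring $u$ close to a corrector at some scale. In Step 2 we show that if the difference of two solutions near a corrector decays slowly over one scale, then it goes on decaying slowly and its mean gradient cannot vanish. In Step 3 we choose a corrector for which the mean gradient of the difference does vanish, which forces fast decay. Step 4 concludes.

We fix $\alpha$, $M$ and an environment outside a null set. The radius $r_*$ will be increased finitely many times. All other constants are deterministic.

\medskip
{\bf Step 1.} There is $C_3=C_3(d,K,\Lambda)\ge1$ with the following property. For every $\delta_1>0$ there is $\theta_1\in(0,\frac14]$ such that, if $R$ is large enough, every $A$-harmonic $u$ in $Q_R$ with $\|\nabla u\|_R\le M$ satisfies
\begin{equation}\label{enter}
\|\nabla u\|_r\le C_3M\ \text{ for }r\in[\theta_1R,R],\qquad\|\nabla u-\Phi_\zeta\|_{\theta_1R}\le\delta_1\ \text{ for some }\zeta\in\D,\ |\zeta|\le C_3M .
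\end{equation}
This step does not use the differentiability of $A$.

Any two vectors $W\ne0$ and $j$ are related by
\begin{equation}\label{matrix}
j=|W|^{-2}\bigl((j\cdot W)\Id+j\otimes W-W\otimes j\bigr)W .
\end{equation}
In view of \eqref{Ahom}, the difference quotients of an $\Ah$-harmonic function $v$ therefore solve linear uniformly elliptic equations with bounded measurable coefficients. By the De Giorgi--Nash theorem \cite[Chapter 8]{GT}, there is $\beta=\beta(d,K,\Lambda)>0$ with $\|\nabla v\|_{C^\beta(Q_{1/2})}\le C\|\nabla v\|_{L^2(Q_1)}$.

Suppose that \eqref{enter} fails for solutions $u_n$ and radii $R_n\to\infty$. Apply Lemma~\ref{compact} with $B=A$, with the environment fixed, and with $v_n=u_n(R_n\cdot)/R_n$. In \eqref{strong} take for $\psi$ a cutoff for $Q_t$ in $Q_{2t}$. For $t\le\frac14$ and $\zeta\in\D$ this gives
\[
\limsup_{n\to\infty}\|\nabla u_n-\Phi_\zeta\|_{tR_n}\le C|\zeta-\nabla v(0)|+CMt^\beta,\qquad|\nabla v(0)|\le CM .
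\]
Let $\theta_1$ be a power of $\frac12$ with $CM\theta_1^\beta\le\frac12\delta_1$. The choice $\zeta=0$ and $t=\frac14,\frac18,\dots,\theta_1$ gives the first part of \eqref{enter} for large $n$. The choice of $\zeta$ near $\nabla v(0)$ and $t=\theta_1$ gives the second. This is a contradiction.

\medskip
{\bf Step 2.} Let $M'=C_3M+2$. We show that there are $\theta\in(0,\frac12)$ and $\delta>0$ for which the following holds at all scales $\rho\ge r_*$. Let $|\zeta|\le M'$, and let $u,u'$ be $A$-harmonic in $Q_\rho$ with
\begin{equation}\label{near}
\|\nabla u-\Phi_\zeta\|_\rho\le\delta,\qquad\|\nabla u'-\Phi_\zeta\|_\rho\le\delta .
\end{equation}
Then $W=\nabla u-\nabla u'$ satisfies
\begin{equation}\label{three}
\|W\|_{\theta\rho}>\theta^\alpha\|W\|_\rho\quad\Longrightarrow\quad\fint_{Q_{\theta\rho}}W\ne0\quad\text{and}\quad\|W\|_{\theta^2\rho}>2\theta^\alpha\|W\|_{\theta\rho}.
\end{equation}

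The number $\theta=\theta(d,K,\Lambda,\alpha)$ is chosen below. Let $\delta(\xi_0)$ be given by Lemma~\ref{linear} with $\epsilon=\theta^{d+2}$. Finitely many of the sets $\{\zeta:C_{M'}|\zeta-\xi_0|^{1/2}<\frac12\delta(\xi_0)\}$, with $|\xi_0|\le M'$, cover the closed ball of radius $M'$. Let $2\delta$ be the least of the corresponding numbers $\delta(\xi_0)$. Take $r_*$ so large that $\theta^2r_*$ exceeds the corresponding radii $r_0$ and the radius in \eqref{holder}. Then \eqref{near} implies the hypothesis of Lemma~\ref{linear} for one of these $\xi_0$.

Let $h$ be as in \eqref{approx}, and put $\eta=\nabla h(0)$. By \eqref{Psi} and \eqref{approx}, for $t\in\{\theta,\theta^2\}$,
\[
\|W-\Psi\eta\|_{t\rho}\le C\bigl(\epsilon t^{-\frac d2}+t\bigr)\|W\|_\rho\le C\theta\|W\|_\rho\le C\theta^{1-\alpha}\|W\|_{\theta\rho},
\]
where the last inequality uses the hypothesis of \eqref{three}. For small $\theta$, the case $t=\theta$ gives $\|W\|_{\theta\rho}\le C|\eta|$. Using \eqref{Psi} and \eqref{mean}, we then get for both values of $t$ and small $\theta$
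\[
(2K)^{\frac12}\|W\|_{t\rho}\ge\biggl|\fint_{Q_{t\rho}}W\biggr|\ge\frac{|\eta|}2-C\theta^{1-\alpha}\|W\|_{\theta\rho}\ge c\|W\|_{\theta\rho}>0 .
\]
Since $c$ does not depend on $\theta$, a further decrease of $\theta$ gives \eqref{three}.

We record a consequence for correctors. Choose $\sigma\in(0,1]$ with $C_{M'}\sigma^{1/2}\le\frac\delta2$. Then
\begin{equation}\label{slow}
\|\Phi_\xi-\Phi_\zeta\|_{\theta\rho}\ge2\theta^\alpha\|\Phi_\xi-\Phi_\zeta\|_\rho\qquad\text{if }|\zeta|\le C_3M,\ |\xi-\zeta|\le\sigma,\ \rho\ge r_* .
\end{equation}
Indeed, the pair $\Phi_\xi,\Phi_\zeta$ satisfies \eqref{near} at every scale above $r_*$. If the right-hand side of \eqref{slow} is positive, then the numbers $s_i=\|\Phi_\xi-\Phi_\zeta\|_{\theta^{-i}\rho}$, $i\ge0$, are positive and bounded. So $s_{i-1}>\theta^\alpha s_i$ for some $i\ge1$, and repeated use of \eqref{three} gives \eqref{slow}.

\medskip
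{\bf Step 3.} Put $C_4=2+\theta^{-\alpha-d/2}$. We show that there is $\delta_1>0$ with the following property. Let $\rho_0\ge r_*$ and $|\zeta|\le C_3M$, and let $u$ be $A$-harmonic in $Q_{\rho_0}$ with
\[
E:=\|\nabla u-\Phi_\zeta\|_{\rho_0}\le\delta_1 .
\]
Set $\rho_k=\theta^k\rho_0$. Then for every $k\ge0$ with $\rho_k\ge r_*$ there is $\xi_k$ such that
\begin{equation}\label{induction}
|\xi_k-\zeta|\le\tfrac\sigma2,\qquad\|\nabla u-\Phi_{\xi_k}\|_{\rho_i}\le C_4\theta^{\alpha i}E\quad\text{for }0\le i\le k .
\end{equation}

We choose $\delta_1$ so that $C_4\delta_1\le\frac\delta2$, $C_4^2\delta_1\le1$ and $(2K)^{1/2}\theta^{-d/2}C_4\delta_1\le\frac\sigma4$. By \eqref{unif} we may assume that
\begin{equation}\label{identity}
\biggl|\fint_{Q_\rho}\Phi_\xi-\xi\biggr|\le\frac\sigma8\qquad\text{for }\rho\ge r_*,\ |\xi|\le M' .
\end{equation}
For $k=0$ the slope $\zeta$ itself satisfies \eqref{induction}. Suppose that \eqref{induction} holds for $k$ and that $\rho_{k+1}\ge r_*$. Let $y=\fint_{Q_{\rho_{k+1}}}\nabla u$. By \eqref{mean}, \eqref{induction} and \eqref{identity} we have $|y-\xi_k|\le\frac\sigma4+\frac\sigma8$. By \eqref{identity}, the continuous map
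\[
\xi\mapsto y+\xi-\fint_{Q_{\rho_{k+1}}}\Phi_\xi
\]
sends the closed ball of radius $\frac\sigma8$ about $y$ into itself. Let $\xi$ be a fixed point. Then $|\xi-\zeta|\le\sigma$, and $W:=\nabla u-\Phi_\xi$ has mean zero on $Q_{\rho_{k+1}}$.

By \eqref{induction}, \eqref{holder} and the choice of $\sigma$ and $\delta_1$, the pair $\nabla u,\Phi_\xi$ satisfies \eqref{near} at the scales $\rho_0,\dots,\rho_k$. If the hypothesis of \eqref{three} held at one of these scales, it would hold at all later ones up to $\rho_k$. Then $W$ would have nonzero mean on $Q_{\rho_{k+1}}$. Consequently
\begin{equation}\label{fast}
\|W\|_{\rho_{i+1}}\le\theta^\alpha\|W\|_{\rho_i}\qquad\text{for }0\le i\le k .
\end{equation}

It remains to bound $S:=\|\Phi_\xi-\Phi_\zeta\|_{\rho_0}$. By \eqref{slow} and \eqref{fast},
\[
2\theta^\alpha S\le\|\Phi_\xi-\Phi_\zeta\|_{\rho_1}\le\|W\|_{\rho_1}+\theta^{-\frac d2}E\le\theta^\alpha(S+E)+\theta^{-\frac d2}E .
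\]
Hence $S\le(C_4-1)E$ and $\|W\|_{\rho_0}\le C_4E$. Moreover \eqref{mean} and \eqref{identity} give $|\xi-\zeta|\le(2K)^{1/2}S+\frac\sigma4\le\frac\sigma2$. Together with \eqref{fast}, this is \eqref{induction} for $k+1$, with $\xi_{k+1}=\xi$.

Taking the largest admissible $k$ and filling in the intermediate radii, we obtain $\xi$ with $|\xi-\zeta|\le1$ and
\begin{equation}\label{decay}
\|\nabla u-\Phi_\xi\|_r\le C_4^2(r/\rho_0)^\alpha E\qquad\text{for }r_*\le r\le\rho_0 .
\end{equation}

\medskip
{\bf Step 4.} Let $u$ be as in the theorem. Let $\theta_1$ and $\zeta$ be given by Step 1 for the value of $\delta_1$ fixed in Step 3. If $\theta_1R\ge r_*$, let $\xi$ be given by \eqref{decay} with $\rho_0=\theta_1R$. Otherwise let $\xi=\zeta$. By \eqref{unif} we may assume that $\|\Phi_\xi\|_r\le CM$ for $r\ge r_*$. We use \eqref{enter} for $r\ge\theta_1R$, and \eqref{decay} with $C_4^2\delta_1\le1$ for smaller $r$. This yields, for all $r\in[r_*,R]$,
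\[
\|\nabla u\|_r\le CM,\qquad\|\nabla u-\Phi_\xi\|_r\le CM\theta_1^{-\alpha}(r/R)^\alpha .
\]
The first inequality in \eqref{reg} is proved. So is the second, if the minimum in \eqref{reg} exceeds $\delta_1$. If the minimum is at most $\delta_1$, we apply \eqref{decay} instead with $\rho_0=R$ and with a minimizer as $\zeta$. \qed

\section{Proof of Theorem~\ref{sharp}: the plane}

Let $d=2$ and $a=\Id$.

\medskip
{\bf Step 1.} We construct the family of correctors. By \eqref{matrix}, the difference of two $A$-harmonic functions solves a linear uniformly elliptic equation. By Meyers' theorem \cite{Me} there is $s=s(\Lambda)>2$ such that its gradient $W$ satisfies
\begin{equation}\label{meyers}
\biggl(\fint_{Q_{R/2}}|W|^s\biggr)^{\frac1s}\le C\|W\|_R .
\end{equation}
We apply this to $\Phi_\xi-\Phi_\eta$ and let $R\to\infty$. The ergodic theorem and \eqref{L2} give $\en{|\Phi_\xi-\Phi_\eta|^s}\le C|\xi-\eta|^s$. By Wiener's theorem \cite{Kr}, the ergodic maximal operator $f\mapsto\sup_\rho\fint_{Q_\rho}|f|$ is bounded on $L^{s/2}(\Omega)$. Hence
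\[
\en{N_1(\Phi_\xi-\Phi_\eta)^s}\le C|\xi-\eta|^s .
\]
Since $s>d$, Kolmogorov's criterion gives \eqref{holder} for dyadic slopes, with $r=1$, with some positive exponent in place of $\frac12$, and with a random constant. As in Step 3 of the proof of Lemma~\ref{uniform}, the family extends continuously to all slopes and satisfies \eqref{unif}. This is part (i) of Theorem~\ref{liouville}. The same equicontinuity shows that, for every $\xi\in\R^2$, the fields $\Phi_\xi$ and $A(x,\Phi_\xi)$, rescaled from $Q_\rho$ to $Q_1$, converge weakly to $\xi$ and $\Ah(\xi)$.

\medskip
{\bf Step 2.} Let $u$ be as in part (ii) of Theorem~\ref{liouville}. As in Section 2, we have $\|\nabla u\|_R\le M$ along a sequence $R\to\infty$. We apply \eqref{enter} with $\delta_1\to0$, pass to a convergent subsequence of slopes, and use the equicontinuity from Step 1. This gives $\zeta\in\R^2$ and radii $\rho_n\to\infty$ with $\|\nabla u-\Phi_\zeta\|_{\rho_n}\to0$.

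For $|\xi-\zeta|\le1$ put $W=\nabla u-\Phi_\xi$ and $j=A(x,\nabla u)-A(x,\Phi_\xi)$. Since $j$ is divergence-free, there is a map $g_\xi:\R^2\to\R^2$ whose Jacobian matrix has the rows $W$ and $(-j_2,j_1)$. By \eqref{meyers} and Morrey's embedding it is continuous. We normalize it by $g_\xi(0)=0$. Then $g_\xi(x)$ is jointly continuous in $(\xi,x)$, and the maps $(\xi,x)\mapsto g_\xi(\rho_nx)/\rho_n$ are equicontinuous for $x\in\overline Q_{1/2}$. So they converge uniformly to $L_\xi x$, where
\[
L_\xi=\begin{pmatrix}(\zeta-\xi)_1&(\zeta-\xi)_2\\-(\Ah(\zeta)-\Ah(\xi))_2&(\Ah(\zeta)-\Ah(\xi))_1\end{pmatrix}.
\]

We claim that $g_\xi$ is injective if $\xi\ne\zeta$. In this case $\det L_\xi>0$ by \eqref{Ahom}. So for every fixed $y\in\R^2$ and large $n$, the degree of $g_\xi$ on $Q_{\rho_n/2}$ at $y$ equals one. Moreover
\[
\det Dg_\xi=W\cdot j\ge(1+\Lambda^2)^{-1}|Dg_\xi|^2,
\]
so $g_\xi$ is quasiregular. By Sto\"ilow's factorization \cite[Section 5.5]{AIM}, it is a nonconstant holomorphic function composed with an orientation-preserving homeomorphism. Every preimage of $y$ therefore contributes at least one to the degree, and the claim follows.

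\medskip
{\bf Step 3.} For $x\ne0$, Step 2 shows that the loop $\xi\mapsto g_\xi(x)$, $|\xi-\zeta|=1$, avoids the origin. Its winding number does not depend on $x$, because $\R^2\setminus\{0\}$ is connected. Taking $x=\frac12\rho_ne_1$ with $n$ large, we see that it equals the winding number of $\xi\mapsto L_\xi e_1$.

Replace $\Ah$ by $t\Ah+(1-t)\Id$ in the definition of $L_\xi$. The determinant stays positive for $t\in[0,1]$, so the loop avoids the origin throughout this homotopy. At $t=0$ its winding number is $-1$.

Hence for every $x\ne0$ there is $\xi$ with $|\xi-\zeta|<1$ and $g_\xi(x)=0=g_\xi(0)$. By Step 2 this forces $\xi=\zeta$. Thus $g_\zeta\equiv0$, which means that $\nabla u=\Phi_\zeta$. Uniqueness of the slope and of the additive constant follows as in Section 2. \qed

\section{Proof of Theorem~\ref{sharp}: the counterexample}

It suffices to treat $d=3$. In higher dimensions we let the additional translations act trivially and extend $A$ by the identity in the additional components. We write $e=e_3$.

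The idea is as follows. Suppose that the gradients and the fluxes of two solutions both differ by $ge$. A laminate can multiply both differences by a large factor $\kappa$ on a volume fraction of order $\kappa^{-2}$. In a three-dimensional space of slopes there is room for order $\kappa^3$ independent attempts, so one of them is likely to succeed. We arrange the attempts along a tree, in such a way that all the solutions involved are compatible with a single monotone operator.

\medskip
{\bf Step 1.} We define the tree and the laminates. Let $m$ be an integer, $\kappa=4m$, $\nu=(2\kappa-1)^{-1}$ and $g_k=\kappa^{-k}$. We fix $m$ so large that
\begin{equation}\label{super}
\bigl(1-\tfrac12\nu^2\bigr)^{m^3}\le\tfrac12 .
\end{equation}
A large number $H$ will be chosen in Step 3.

The \emph{nodes of depth} $k$ are the words $v=(v_1,\dots,v_k)$ with letters in $\{1,\dots,m\}^3$. The root is the empty word, and the children of a node are obtained by appending a letter. The \emph{height} of a node other than the root is the third coordinate of its last letter. We put
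\[
c_v=\sum_{i=1}^kg_{i-1}\Gamma v_i,\qquad\Gamma=\mathrm{diag}(H^2,H^2,H).
\]
Suppose that two words $v,v'$ of equal length first differ in position $k+1$. Since $(m-1)/(\kappa-1)\le\frac14$,
\begin{equation}\label{digits}
\bigl|g_k^{-1}\Gamma^{-1}(c_v-c_{v'})-(v_{k+1}-v'_{k+1})\bigr|_\infty\le\tfrac14 .
\end{equation}

We define integers $1=L_0<L_1<\cdots$ recursively. The \emph{$k$-cells} are the cubes $L_k(z+[0,1)^3)$ with $z\in\Z^3$. Given $L_{k-1}$, let $P_k=(2\kappa-1)^{m^{3k}}L_{k-1}$. For the nodes $v$ of depth $k$ choose $P_k$-periodic functions $\gamma_v:\R\to\{\frac12,\kappa\}$ which are constant on the intervals $L_{k-1}[i,i+1)$, $i\in\Z$. We choose them so that, under the uniform measure on a period, they are independent and each equals $\kappa$ with probability $\nu$. Then $\gamma_v$ has mean one. So $F_v(t)=\int_0^t(\gamma_v-1)$ is periodic, and $|F_v|\le\kappa P_k$.

If $L_k$ is a sufficiently large multiple of $P_k$, there is an $L_k$-periodic Lipschitz function $\chi_k:\R^3\to[0,1]$ with three properties:
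\begin{itemize}
\item it vanishes on the boundaries of the $k$-cells;
\item it satisfies $|\nabla\chi_k|\le(H\kappa P_k)^{-1}$;
\item it equals one on an $L_k$-periodic union $I_k$ of cubes $P_k(z+[0,1)^3)$ which has density at least $1-2^{-k-2}$.
\end{itemize}
For $v$ of depth $k\ge1$ we set
\[
f_v=\chi_kF_v(x_3),\qquad h_v=(-\partial_3,0,\partial_1)\bigl(\chi_kF_v(x_1)\bigr).
\]
If these are restricted to a $k$-cell and extended by zero, then $f_v$ remains Lipschitz and $h_v$ remains divergence-free. In this section $O(t)$ denotes a vector whose length is at most an absolute constant times $t$. Almost everywhere we have $|\nabla f_v|,|h_v|\le\kappa$ and
\begin{equation}\label{laminate}
e+\nabla f_v=\gamma e+O(H^{-1}),\qquad e+h_v=\gamma'e+O(H^{-1}),\qquad\text{with }\gamma,\gamma'\in[\tfrac12,\kappa].
\end{equation}
We say that $v$ \emph{succeeds} at $x$ if $x\in I_k$ and $\gamma_v(x_3)=\gamma_v(x_1)=\kappa$. This depends only on the $(k-1)$-cell containing $x$. On such a cell $\nabla f_v=h_v=(\kappa-1)e$.

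\medskip
{\bf Step 2.} Fix $n\ge1$. We construct finitely many pairs of a gradient and a flux, indexed by the set $\mathcal S$ of pairs $s=(v,\iota)$, where $v$ has depth $n$ and $\iota\in\{0,1\}$. For a node $w$, let $\mathcal S_w$ be the set of those $s$ whose word begins with $w$.

At each point $x$ we define \emph{open} nodes, and subsets $\mathcal R_v=\mathcal R_v(x)$ of $\mathcal S_v$, by descending induction on the depth. Every node $v$ of depth $n$ is open, and $\mathcal R_v=\{(v,1)\}$. A node $v$ of smaller depth is open if one of its children is open and succeeds at $x$. In that case we call the first such child $w$ in lexicographic order the \emph{chosen} child, and we put
\[
\mathcal R_v=\mathcal R_w\cup\bigcup\bigl\{\mathcal S_{w'}:w'\text{ is a child of }v\text{ of greater height than }w\bigr\}.
\]
If $v$ is not open, then $\mathcal R_v=\emptyset$. For $v$ of depth $k$, the set $\mathcal R_v(x)$ is constant on the $k$-cells.

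For $s=(v,\iota)$ let $\xi_s=c_v+\iota g_ne$. Let $s|k$ be the node formed by the first $k$ letters of $v$, and define
\[
u_s=\xi_s\cdot x+\sum_{k=1}^ng_k1_{\{s\in\mathcal R_{s|k}\}}f_{s|k},\qquad j_s=\xi_s+\sum_{k=1}^ng_k1_{\{s\in\mathcal R_{s|k}\}}h_{s|k}.
\]
By Step 1, $u_s$ is Lipschitz and $\nabla\cdot j_s=0$. The fields $\nabla u_s$ and $j_s$ are $L_n$-periodic. They and $\xi_s$ are bounded by a constant $C_*$ independent of $n$. Furthermore
\begin{equation}\label{modulus}
|u_s(x)-u_s(z)-\xi_s\cdot(x-z)|\le\vartheta(|x-z|),\qquad\vartheta(t):=\kappa\sum_{k\ge1}g_k\min\{t,2P_k\}.
\end{equation}
The function $\vartheta$ is independent of $n$, and $\vartheta(t)=o(t)$ as $t\to\infty$ by dominated convergence.

Suppose that the root is open on some $0$-cell. Follow the chosen children down to a node $v$ of depth $n$, and put $s^+=(v,1)$ and $s^-=(v,0)$. Each node of positive depth on this path succeeds, and its set $\mathcal R$ contains $s^+$ but not $s^-$. So on this cell
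\begin{equation}\label{gap}
\nabla u_{s^+}-\nabla u_{s^-}=g_ne+\sum_{k=1}^n(\kappa-1)g_ke=e,\qquad\text{although }|\xi_{s^+}-\xi_{s^-}|=g_n .
\end{equation}

The root is open on a set of density at least $\frac38$. To see this, let $x$ be uniformly distributed in an $n$-cell. For $k=1,\dots,n$, the positions of its $(k-1)$-cell within its $k$-cell are independent. The event $x\in I_1\cap\dots\cap I_n$ has probability at least $\frac34$. Conditionally on this event, all nodes succeed independently with probability $\nu^2$. The conditional probability $o_k$ that a given node of depth $k$ is open therefore satisfies $o_n=1$ and $o_{k-1}=1-(1-\nu^2o_k)^{m^3}$. By \eqref{super} and induction, $o_0\ge\frac12$.

\medskip
{\bf Step 3.} We show that, if $H$ is large, there is $c_*\in(0,\frac12)$ independent of $n$ such that almost everywhere
\begin{equation}\label{pair}
(\nabla u-\nabla u')\cdot(j-j')\ge c_*\bigl(|\nabla u-\nabla u'|^2+|j-j'|^2\bigr)
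\end{equation}
for any two pairs $(\nabla u,j)$ and $(\nabla u',j')$ among the $(\nabla u_s,j_s)$ and $(0,0)$.

It suffices to find, at almost every point, a vector $Y$ and numbers $g\ge0$ and $\gamma,\gamma'\in[\frac12,\kappa]$ such that $gY\cdot e\ge0$ and
\begin{equation}\label{form}
\nabla u-\nabla u'=Y+\gamma ge+O\Bigl(\frac{|Y|+g}H\Bigr),\qquad j-j'=Y+\gamma'ge+O\Bigl(\frac{|Y|+g}H\Bigr).
\end{equation}
Indeed, the scalar product of the two main terms is at least $|Y|^2+\frac14g^2$, and their lengths are at most $|Y|+\kappa g$. So \eqref{pair} follows once $H$ is a large multiple of $\kappa$.

For $(\nabla u_s,j_s)$ and $(0,0)$ we take $Y=\xi_s$ and $g=0$, using $|\xi_s|\ge H$ and $\sum_{k\ge1}\kappa g_k\le2$.

Now let $s\ne s'$. Let $v$ be the deepest node with $s,s'\in\mathcal S_v$, let $k$ be its depth, and put $X=c_{s|n}-c_{s'|n}$. The nodes of depth greater than $k$ contribute $O(g_k)$ to $\nabla u_s-\nabla u_{s'}$ and to $j_s-j_{s'}$. The other contributions come from $v$ and its ancestors of positive depth. Such a node contributes only if it \emph{separates}, meaning that its set $\mathcal R$ contains exactly one of $s,s'$.

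Suppose first that none of them separates. Then $k<n$, and $|X|\ge\frac34Hg_k$ by \eqref{digits}. So \eqref{form} holds with $Y=X$ and $g=0$.

Suppose next that one of them separates. If a proper ancestor of $v$ separates, then by the definition of $\mathcal R$ its child in the direction of $v$ is its chosen child. That child succeeds, and it separates $s$ and $s'$ in the same way. Hence the separating nodes form a path from $v$ to an ancestor of some depth $l\in[1,k]$, and all of them succeed, except possibly the one of depth $l$. We may assume that $s\in\mathcal R_v$. By \eqref{laminate}, the total contribution of these nodes to $\nabla u_s-\nabla u_{s'}$ is
\[
\sum_{i=l+1}^k(\kappa-1)g_ie+g_l(\gamma-1)e+O(g_l/H)=\gamma g_le-g_ke+O(g_l/H).
\]
Their contribution to $j_s-j_{s'}$ has the same form with $\gamma'$. We take $g=g_l$.

If $k=n$, then $\xi_s-\xi_{s'}=g_ne$ and there are no deeper nodes, so \eqref{form} holds with $Y=0$. If $k<n$, then
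\[
\nabla u_s-\nabla u_{s'}=X+\gamma ge+O(g_k)+O(g/H),
\]
and likewise for the fluxes. Since $s\in\mathcal R_v$ and $s'\notin\mathcal R_v$, the height of $s|(k+1)$ is at least that of the chosen child of $v$, and this is at least the height of $s'|(k+1)$. Two cases remain, and we use \eqref{digits} in both.
\begin{itemize}
\item If the heights of $s|(k+1)$ and $s'|(k+1)$ differ, then $X\cdot e\ge\frac34Hg_k$. We take $Y=X$.
\item If they are equal, then $|X\cdot e|\le\frac14Hg_k$, while $Y:=(X_1,X_2,0)$ satisfies $|Y|\ge\frac34H^2g_k$.
\end{itemize}
In either case \eqref{form} holds.

\medskip
{\bf Step 4.} We let $n\to\infty$. Let $\mathcal X$ be the set of families $\omega=(\nabla u_z^\pm,j_z^\pm)_{z\in\Z^3}$ of gradients and divergence-free fields on $\R^3$, bounded by $C_*$, such that \eqref{pair} holds almost everywhere for any two pairs among these and $(0,0)$. We give $\mathcal X$ the product of the weak-$*$ topologies of $L^\infty$. By the div--curl lemma, the left-hand side of \eqref{pair} is continuous in the sense of distributions. The right-hand side, tested with a nonnegative function, is lower semicontinuous. So $\mathcal X$ is compact and metrizable. The group $\Z^3$ acts continuously on it by $(\tau_y\omega)_z^\pm(x)=\omega^\pm_{z+y}(x+y)$.

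Step 2 defines a point $\omega_n\in\mathcal X$. If the root is open on $z+[0,1)^3$, we let the two pairs with index $z$ be those belonging to $s^\pm$. Otherwise we let both be $(0,0)$. This point is invariant under $L_n\Z^3$. Let $\PP_n$ be the uniform measure on its orbit, and let $\PP_\infty$ be a weak limit point of the $\PP_n$. It is invariant under $\Z^3$.

Let $\mathcal Z_n$ be the set of $\omega\in\mathcal X$ with the following two properties: $\nabla u_0^+-\nabla u_0^-=e$ on $[0,1)^3$, and there are $\xi^\pm$ with $|\xi^\pm|\le C_*$ and $|\xi^+-\xi^-|\le g_n$ such that
\[
|u_0^\pm(x)-u_0^\pm(0)-\xi^\pm\cdot x|\le\vartheta(|x|)\qquad\text{for all }x .
\]
These sets are closed and decreasing in $n$. By Step 2, $\PP_{n'}(\mathcal Z_n)\ge\frac38$ for $n'\ge n$. Hence $\mathcal Z=\bigcap_n\mathcal Z_n$ satisfies $\PP_\infty(\mathcal Z)\ge\frac38$. On $\mathcal Z$ the two slopes coincide, because they are determined by $u_0^\pm$.

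Take an ergodic component of $\PP_\infty$ which charges $\mathcal Z$. Under it, almost every $\omega$ has a translate in $\mathcal Z$. So for some $z$ the functions $u_z^\pm$ have the same asymptotic slope and a nonconstant difference. Let $\Omega=\mathcal X\times[0,1)^3$ carry the product of this component with Lebesgue measure. The action
\[
\tau_x(\omega,y)=\bigl(\tau_{\lfloor x+y\rfloor}\omega,\ x+y-\lfloor x+y\rfloor\bigr),\qquad x\in\R^3,
\]
preserves the measure and is ergodic.

\medskip
{\bf Step 5.} It remains to find the operator. Given $(\omega,y)\in\Omega$, consider the countable set consisting of $(0,0)$ and the pairs $(\nabla u_z^\pm(y),j_z^\pm(y))$. The values are defined as limits of averages over small balls, so they are measurable in $(\omega,y)$. On the null set where one of the limits fails to exist we put $A(\xi)=\xi$.

Elsewhere we use Minty's change of variables \cite{Mi}. Inequality \eqref{pair} says exactly that the assignment $\nabla u+j\mapsto\nabla u-j$ is Lipschitz on our countable set, with constant $((1-2c_*)/(1+2c_*))^{1/2}<1$. By Kirszbraun's theorem it extends to a map $\mathcal T$ of $\R^3$ with the same constant. The extension can be chosen measurably in $(\omega,y)$. To do so, add the points of $\D$ one at a time, and assign to each the shortest admissible value. The admissible values form a nonempty intersection of countably many closed balls which depend measurably on the data. Finally extend by continuity.

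Define $A(\xi)$ as the unique solution $j$ of $j=\xi-\mathcal T(\xi+j)$. Then $A$ is measurable, any two points of its graph satisfy \eqref{pair}, and its graph contains all the given pairs. Hence $A/c_*$ satisfies \eqref{mono} with $a=\Id$ and $\Lambda=c_*^{-2}$.

The set of pairs attached to $\tau_x(\omega,y)$ is the set of values of the family $\omega$ at $x+y$, together with $(0,0)$. Therefore $A(x,\nabla u_z^\pm(x+y))=j_z^\pm(x+y)$ for almost every $x$. So all the functions $u_z^\pm(\cdot+y)$ are $A$-harmonic, and Step 4 provides the two solutions asserted in Theorem~\ref{sharp}(ii). \qed

\end{document}
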